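# The Tail of the Optimal Path Distribution and the Dimension of Watersheds near Six Dimensions

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the length distribution of the optimal path between two sites in the strong disorder limit. The exponent $g_{\rm opt}$ of its power law tail has been known from simulations only. We calculate it in $d=6-\varepsilon$ dimensions, using a graph expansion that remains valid above the percolation threshold, and find $g_{\rm opt}=1+\varepsilon/42+0.0319\,\varepsilon^2$, with the second coefficient in closed form. The same calculation gives the fractal dimension of watersheds and of domain walls in strongly disordered spin glasses, $d-\varepsilon/21-0.0604\,\varepsilon^2$. In six dimensions the probability that the path is longer than $\ell$ decays as $(\ln\ell)^{-1/21}$. Simple interpolations of the series agree with published simulations for $d=2$ to $5$.

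## I. Introduction

Transport through a strongly disordered medium is often controlled by the route of least cost. When the weights are so broadly distributed that the largest one dominates the cost of any path, this optimal path is the path on the minimum spanning tree [1, 2]. Between sites $A$ and $B$ at distance $r$, its typical length is $\ell_{\rm opt}\sim r^{d_{\rm opt}}$.

López *et al.* [3] measured the distribution of this length in order to compare it with tracer flow in percolation clusters. In a system of size $L$ they found

$$P(\ell|r)\sim \ell^{-g_{\rm opt}}\qquad[r^{d_{\rm opt}}\ll\ell\ll L^{d_{\rm opt}}],\tag{1}$$

with $g_{\rm opt}=1.55\pm0.05$ for $d=2$ and $1.37\pm0.05$ for $d=3$. Tracers have a steeper tail. They attributed the difference to the freedom of the optimal path to leave a percolation cluster.

That freedom has also been the obstacle to a theory. The closest analytical work is that of Jackson and Read. They solved the spanning tree problem on the Bethe lattice and identified six as its critical dimension [4]. They also obtained $d_{\rm opt}=2-\varepsilon/7$ for paths confined to a critical cluster [5]. Their expansion is restricted to $p\le p_c$, and they left open the resummation needed above $p_c$, which is the regime that determines $g_{\rm opt}$.

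The same gap affects the surfaces that separate the trees of a minimum spanning forest. These are watersheds [6, 7], and also domain walls of the strongly disordered spin glass [1, 8]. Their dimension $d_{\rm ws}$ has been measured up to $d=6$ [6, 9], and Schrenk *et al.* [6] asked for a renormalization group treatment. We know of no earlier analytical result for $g_{\rm opt}$ or $d_{\rm ws}$ in $2<d<6$.

Here we show that one exponent $\kappa$ governs both problems,

$${\rm Prob}(\ell_{\rm opt}>\ell)\sim\left(\frac{r}{\ell^{1/d_{\rm opt}}}\right)^{\kappa},\qquad g_{\rm opt}=1+\frac{\kappa}{d_{\rm opt}},\qquad d_{\rm ws}=d-\kappa,\tag{2}$$

and that

$$\kappa=\frac{\varepsilon}{21}+\left(\frac{671}{18522}+\frac{2C}{147}\right)\varepsilon^2+O(\varepsilon^3),\tag{3}$$

where $C=1.7773$ is given exactly in Eq. (23).

The derivation is a renormalized perturbation calculation and not a mathematical proof. It makes the usual assumptions of universality, scaling and renormalizability. We verify the last of these at the order used.

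In Sec. II we set up the expansion and find $P(\ell|r)$ at leading order. In Sec. III we calculate the loop corrections and the exponents. Section IV compares optimal paths with watersheds, and Sec. V discusses the results.

## II. Optimal Path Distribution

We choose a model whose graph expansion has no excluded volume. The sites form a Poisson process of density $M$. Two sites at separation $\mathbf x$ are joined by a link with *level* in $(\lambda,\lambda+d\lambda)$, $\lambda>0$, with probability $J(\mathbf x)\,d\lambda/M$. Levels rank the weights. The kernel $J$ is a short-ranged isotropic probability density with Fourier transform $1-k^2+\cdots$. A long chain of $\ell$ links therefore spans a distance $r$ with density

$$p_\ell(r)=(4\pi\ell)^{-d/2}e^{-r^2/4\ell}.$$

We add a vanishing density of sinks and merge them into one vertex $\infty$. A link belongs to the minimum spanning forest unless it is the highest link of some cycle. Cycles through $\infty$ are allowed, which in Euclidean space does not change the limiting forest [10]. The optimal path is the chain from $A$ to $B$ all of whose links are in the forest.

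As in Ref. [5], we expand the probability of an event $O$ by inclusion and exclusion. It is a sum over graphs $H$ containing $A$ and $B$, integrated over positions and levels, with weight

$$\sum_{H'\subseteq H}(-1)^{|H|-|H'|}\,O(H'),\tag{4}$$

where $H'$ runs over subsets of links. Each additional site gives a factor $M$ and each link a factor $1/M$. A connected graph with $j$ independent cycles is thus of order $M^{-1-j}$.

To go above the threshold, we strip each graph of its dangling trees, which leaves a *core*. For a fixed core, the sum over dangling trees carries no power of $M$. It is the expansion of an average over independent random trees, one growing from each site of the core. We perform this average exactly and keep the alternating sum (4) only for the links of the core. This is the principle of loop expansions around the Bethe solution [11].

A tree matters only through its *exit*, the lowest level at which it connects its root to $\infty$. The probability $E$ that the exit lies below $\lambda$ obeys $E=1-e^{-\lambda E}$. From now on we measure levels by $s=\lambda-1$. Near the threshold:

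- $E(s)=2s$ for $s>0$, so a chain of length $\ell$ has no exit below $s$ with probability $e^{-2s\ell}$.
- Integrating all link levels of the chain up to $s$ gives the weight $(1+s)^\ell\simeq e^{s\ell}$.

At leading order the core is a single chain. Let $Z$ be its site of lowest exit. The chain lies in the forest if and only if the following rule holds:

*Walking from $A$ to $Z$, each link is lower than every exit met so far, and the same is true walking from $B$ to $Z$.*

Indeed, if a link is higher than an earlier exit, the cycle through that exit and the exit at $Z$ has its maximum on the chain. Conversely, under the rule, each link between two exits is lower than one of them.

Let $F_\ell(s)$ be the weight of walks of $\ell$ links from $A$ that obey the rule and have met no exit below $s$. The next link may have any level up to the lowest exit so far. Hence $F_{\ell+1}=(1-E)[(1+s)F_\ell+\int_s^\infty F_\ell]$, or

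$$\partial_\ell F=[s-E(s)]F+\int_s^\infty F(s')\,ds'.\tag{5}$$

For $E=2s$, a distance $z$ transforms any initial $F$ according to

$$F(s)\ \longmapsto\ e^{-sz}\Big[F(s)+z\int_s^\infty F\Big].\tag{6}$$

At large $\ell$ the second term dominates. The route from $A$ to $\infty$ has exactly one initial segment of length $\ell$, so $\int F_\ell\,dE=1$. This fixes

$$F_\ell(s)=\tfrac12\,\ell\,e^{-s\ell}.\tag{7}$$

The exponential law is familiar from invasion on trees [4, 12].

Suppose a walk with weight $F$ enters a final leg of length $b$ that ends at $B$. By Eqs. (6) and (7), the configurations with $Z$ on that leg have weight $\int_0^\infty FG_b\,ds$, where

$$G_b(s)=\tfrac16\,b^2\,(1+2e^{-sb}).\tag{8}$$

The weight of a whole chain is

$$w_0(\ell)=\int_0^\ell dz\int_0^\infty 2\,ds\,F_z(s)F_{\ell-z}(s)=\frac{\ell^2}{12},\tag{9}$$

and so, to leading order,

$$P(\ell|r)=\frac{\ell^2}{12M}\,p_\ell(r).\tag{10}$$

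Three features follow.

- The lower cutoff is $\exp(-r^2/4\ell)$. This has the form proposed in Ref. [3], with exponent $1/(d_{\rm opt}-1)=1$.
- For $d>6$ the total probability is of order $r^{6-d}$, in agreement with Ref. [4].
- For $d=6$ the tail is $u/12\ell$, with $u=[(4\pi)^3M]^{-1}$. The path closes with probability $u/6$ per unit of logarithmic distance, which suggests $\kappa\simeq u/6$.

## III. Loop Corrections

Let $q(r,\ell)$ be the probability that $\ell_{\rm opt}\le\ell$, and put $\delta=\varepsilon/2$. We first remove the restriction on $\ell$ and define the integrals by analytic continuation in $d$. We restore it in Sec. III D. The Fourier transform of $q(r)$ then has the form

$$\hat q(k)=\frac1{Mk^6}\left[\frac16+\frac{\Gamma(1+\delta)\,k^{-\varepsilon}}{(4\pi)^{d/2}M}\,(T+R+S)+\cdots\right].\tag{11}$$

Two cores with one cycle contribute. The tadpole gives $T$ and the bubble gives $R+S$. The other cores arise from these by shrinking a line to zero length, and are smaller by a factor $k^2$.

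### A. A chain that is not part of the path

Consider a chain of length $\gamma$ between sites $X$ and $Y$. It connects them to $\infty$ at levels $v$ and $v'$.

The indicator $1[v<s]$ is a sum over the position of the first exit below $s$, as seen from $X$. Each term requires the links up to that exit to be present and below $s$. The same holds for $1[v'<s']$, as seen from $Y$.

The alternating sum annihilates every term that does not involve all the links. It therefore annihilates functions of $v$ alone or of $v'$ alone. In the product $1[v<s]\,1[v'<s']$ it leaves only the terms in which the two exits coincide. Their weight is

$$\Psi(s,s')=2\min(s,s')\int_0^\gamma dz\,e^{-sz-s'(\gamma-z)}.\tag{12}$$

The chain may also join $X$ to $Y$ directly, before either reaches $\infty$. This happens when its highest link $c$ lies below its lowest exit $v=v'$. All links must then be present, and the weight is

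$$2\gamma^2e^{\gamma c-2\gamma v}\,dc\,dv\qquad[c<v,\ v>0].\tag{13}$$

The levels $v$, $v'$ and $c$ are all that the rest of the graph sees of the chain.

### B. The tadpole

The tadpole is a side branch that ends in a ring of length $\rho$. The ring connects its base to $\infty$ if $v<s$ or $v'<s$, which gives $-\Psi(s,s)$. A stem of length $z$ contributes $e^{-sz}$, whose integral is $1/s$. With the symmetry factor $1/2$, the exit distribution changes by

$$\Delta E(s)=-\frac1M\int_0^\infty d\rho\,\rho\,p_\rho(0)e^{-s\rho}=-\frac{\Gamma(\delta-1)}{(4\pi)^{d/2}M}\,s^{1-\delta}.$$

At a site with distances $a$ and $b$ from the ends, this changes the weight of the path by

$$\int F_aF_b\,d\Delta E-\int\Delta E\,(F_aG_b+F_bG_a)\,ds.\tag{14}$$

Integrating over $a$ and $b$ with $e^{-a-b}$ gives $\frac13\int\Delta E\,[(1+s)^{-5}-(1+s)^{-2}]\,ds$. Hence

$$T=\frac{\pi}{3\sin\pi\delta}\left[\frac{(1+\delta)(2+\delta)}{24}-\frac1\delta\right]=-\frac1{3\delta^2}+\frac1{36\delta}+\frac1{24}-\frac{\zeta_2}{3}+O(\delta),\tag{15}$$

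where $\zeta_j=\zeta(j)$.

### C. The bubble

The path now consists of a leg $a$ from $A$ to $X$, an arc $\beta$ from $X$ to $Y$, and a leg $b$ from $Y$ to $B$. A second arc $\gamma$ also joins $X$ and $Y$. We write

$$\alpha=a+b,\quad\rho=\beta+\gamma,\quad N=\alpha+\gamma,\quad\Theta=a+\rho,\quad\Sigma=\alpha+\rho .$$

The choice of the arc that carries the path cancels the symmetry factor. The contribution to $\hat q$ is

$$\frac1{M^2}\int da\,db\,d\beta\,d\gamma\;p_\rho(0)\,e^{-k^2(\alpha+\beta\gamma/\rho)}\,(w_1+w_2).\tag{16}$$

Here $w_1$ treats the arc $\gamma$ as two extra exits, and $w_2$ corrects for a direct connection. In both we merge terms related by $a\leftrightarrow b$.

An extra exit at level $v$ multiplies $F$ by $1[s<v]$. A distance $z$ further on, the weight is $F_a^z(s|v)=e^{-sz}[F_a(s)+z\int_s^vF_a]$. For $v\ge v'$, the site $Z$ can be at $Y$, on either leg, or on $\beta$. The weight of the path is therefore

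$$\Phi(v,v')=F_a^\beta(v'|v)F_b(v')+\int_0^{v'}\!ds\Big[F_a^\beta(s|v)G_b(s)+F_b^\beta(s|v')G_a(s)+2\int_0^\beta\! dz\,F_a^z(s|v)F_b^{\beta-z}(s|v')\Big].\tag{17}$$

By Sec. III A, $w_1=\iint\Psi\,\partial_v\partial_{v'}\Phi\,dv\,dv'$. For $v>v'$,

$$\partial_v\partial_{v'}\Phi=\tfrac16\,b\beta\,F_a(v)\left[be^{-v'\beta}+\beta e^{-v'b}-(b+\beta)e^{-v'(b+\beta)}\right].$$

The region $v<v'$ is the mirror image. On the diagonal, the jump of $\partial_v\Phi$ adds a line density $e^{-v\beta}[F_aG_b+F_bG_a-(\alpha+\beta)F_aF_b]$. Integration gives

$$w_1=\frac{ab\beta}{3}\left[\frac{b}{\Theta^2}+\frac{\beta}{N^2}-\frac{b+\beta}{\Sigma^2}\right]\ln\Big(1+\frac\gamma a\Big)+\frac{ab^2\gamma}{3}\left[\frac1{\Theta^2}+\frac2{\Sigma^2}\right]-\frac{ab\gamma(\alpha+\beta)}{2\Sigma^2}.\tag{18}$$

A direct connection adds one condition: all links of $\beta$ must lie below $c$. In $\Phi(v,v)$ this replaces $F_a^z(s|v)$ by $F_a^z(s|c)$ for $s<c$, and by $e^{(c-2s)z}F_a(s)$ for $s>c$. The same replacement applies to $F_b^z$. Call the result $\Phi_c(v)$.

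We integrate $\Phi_c(v)-\Phi(v,v)$ with the weight (13), by parts in $c$:

$$w_2=-\int_0^\infty dv\,2\gamma e^{-2\gamma v}\int_{-\infty}^vdc\,e^{\gamma c}\,\partial_c\Phi_c(v).$$

All the integrands are exponentials, and

$$w_2=-\frac{ab^2\beta}{6}\Big(\frac1\Theta+\frac2\Sigma\Big)\Big(\frac1\rho+\frac1{a+\gamma}\Big)-\frac{ab\beta}{2\Sigma}\Big(1+\frac{\beta}{a+\gamma}\Big)-\frac{\beta^3}{12\Sigma}\Big(\frac{2a}{a+\gamma}-\frac\alpha N\Big).\tag{19}$$

The first term comes from $Z$ on a leg. The others come from $Z$ on $\beta$ or at its ends.

After symmetrization in $a$ and $b$, the sum $w=w_1+w_2$ has four limits with a direct meaning.

1. For $\gamma=0$, $w=-w_0(\alpha+\beta)$. The arc $\beta$ is short-circuited.
2. For $\beta=0$, $w$ reduces to Eq. (14) with $\Delta E=-\Psi(s,s)$.
3. For $\rho\ll a,b$, $w\to-(\beta/\rho)\,w_0(\alpha)$. The path is lost when the highest link of the loop lies on $\beta$.
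4. For $\beta\gg N$, the integral of $w$ at fixed $N$ tends to $-w_0(\beta)w_0(N)$. This removes the double counting of a short and a long connection.

The Appendix evaluates Eq. (16). With $R$ the contribution of the terms containing $\Theta$, and $S$ that of the rest,

$$R=\frac1{3\delta^2}-\frac5{36\delta}-\frac{55}{108}-\frac53\zeta_2-\frac13\zeta_3-\frac56K_1+\frac5{12}K_2,\tag{20}$$

$$S=-\frac1{6\delta}-\frac{793}{1296}+\frac13\zeta_2-\frac5{324}K_1-\frac1{54}K_2,\tag{21}$$

up to $O(\delta)$. The constants are

$$K_1=-\frac4{\sqrt3}\sum_{j\ge1}\frac{\sin(j\pi/3)}{j^2}=-2.343907,\qquad K_2=\frac{8\pi^3}{27\sqrt3}=5.304143 .$$

The double poles cancel, leaving

$$6(T+R+S)=-\frac5{3\delta}+C-\frac52,\tag{22}$$

$$C=-\frac{859}{216}-10\zeta_2-2\zeta_3-\frac{275}{54}K_1+\frac{43}{18}K_2=1.7773.\tag{23}$$

### D. The exponents

We now restore the bound $\ell\gg r^2$ on the path length. At leading order it adds to $q(r)$ a term $D(\ell)$ that does not depend on $r$. At the next order, the only additional $r$ dependence that survives at large $\ell$ comes from limit 4, and equals $-D(\ell)q(r)$.

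Thus $1-q(r,\ell)$ is the product of $1-q(r)$ and a function of $\ell$. The local exponent

$$\kappa(r)=r\,\partial_r\ln[1-q(r,\ell)]$$

is independent of $\ell$ and can be calculated from Eq. (11).

The inverse transform of $k^{-2j}$ is $(4\pi)^{-d/2}(r^2/4)^{j-d/2}\,\Gamma(d/2-j)/\Gamma(j)$. In terms of the bare coupling $u_0=\Gamma(1-\delta)(r/2)^\varepsilon/[(4\pi)^{d/2}M]$, this gives

$$q(r)=-\frac{u_0}{12\delta}-\frac{u_0^2\,(T+R+S)}{4\delta}\left[1-\tfrac32\delta+O(\delta^2)\right].$$

Since $r\,\partial_ru_0=2\delta u_0$, we obtain

$$\kappa(r)=\frac{u_0}{6}\left[1+u_0\Big(-\frac7{2\varepsilon}+C\Big)+O(u_0^2)\right].\tag{24}$$

The links below any given level form ordinary percolation, with squared cubic coupling $1/M$. From that theory we take the minimal subtraction results [13]

$$u_0=u\Big(1+\frac{7u}{2\varepsilon}+\cdots\Big),\qquad \mu\frac{du}{d\mu}=-\varepsilon u+\frac72u^2-\frac{671}{72}u^3+\cdots,\tag{25}$$

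where the scale $\mu$ is chosen proportional to $1/r$.

The pole in Eq. (24) is exactly the one that Eq. (25) removes. We did not use the coefficient $7/2$ in deriving Eq. (24), so this is an independent check on the diagrams. The renormalized result is

$$\kappa(r)=\frac u6\left[1+Cu+O(u^2)\right].\tag{26}$$

At large $r$ the coupling reaches the fixed point $u^*=2\varepsilon/7+671\varepsilon^2/3087$. Substituting it gives Eq. (3), that is, $\kappa=\varepsilon/21+0.0604\,\varepsilon^2$.

To convert distance into length, we weight each path by $e^{-\omega\ell}$. By limit 3, small loops change the decay rate $k^2+\omega$ of a line by

$$\frac1M\int d\beta\,d\gamma\;p_\rho(0)\,\frac\beta\rho\;e^{-\omega\beta-k^2\beta\gamma/\rho}.$$

The constant term belongs to the shift of the threshold. The logarithmic term is $-u\,(\frac23\omega+\frac16k^2)\ln(1/k)$. Hence $\omega\sim k^{2-u^*/2}$, and

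$$d_{\rm opt}=2-\varepsilon/7+O(\varepsilon^2).$$

This is the value found in Ref. [5] inside critical clusters. It is obtained here for the unconstrained path, as those authors anticipated.

Finally, $1-q$ is proportional to $r^\kappa$ and is a function of $\ell/r^{d_{\rm opt}}$. This gives the first two relations of Eq. (2), and

$$g_{\rm opt}=1+\frac{\varepsilon}{42}+\Big(\frac{671}{37044}+\frac1{588}+\frac{C}{147}\Big)\varepsilon^2+O(\varepsilon^3)\simeq1+\frac{\varepsilon}{42}+0.0319\,\varepsilon^2.\tag{27}$$

At $d=6$, Eq. (25) gives $u\simeq2/(7\ln r)$, so that $\kappa(r)\simeq1/(21\ln r)$. We integrate this from $r$ up to $\ell^{1/2}$, where $q$ is small. For $1\ll r^2\ll\ell$,

$${\rm Prob}(\ell_{\rm opt}>\ell)\simeq\Big(\frac{\ln r^2}{\ln\ell}\Big)^{1/21},\qquad P(\ell|r)\sim\frac1{\ell\,(\ln\ell)^{22/21}}.\tag{28}$$

## IV. Comparison between the Optimal Path and Watersheds

Place the sinks at a distance of order $L$. Two sites lie in different drainage basins when no path of the forest joins them without passing through $\infty$. The sinks now act as the long-distance cutoff, in place of the bound on the length.

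The cutoff enters $1-q$ only through the factor that is independent of $r$. Neighboring sites therefore lie in different basins with probability of order $L^{-\kappa}$. The dividing surface has $L^{d-\kappa}$ elements, which is the last relation of Eq. (2). A similar relation between a dividing line and the lengths of loops is known for planar uniform spanning trees [14].

In the strongly disordered spin glass, each spin follows the boundary spin at the root of its tree [8]. The same surfaces are then domain walls.

To compare with simulations we use the exact value $\kappa=1$ for $d=1$. It holds because the highest link of a ring separates two given neighbors with probability $1/L$. Two simple forms match both this value and Eq. (3):

$$\kappa_{\rm I}=\frac\varepsilon{21}+0.06041\,\varepsilon^2-0.005986\,\varepsilon^3,\qquad\kappa_{\rm II}=\frac{\varepsilon/21+0.06976\,\varepsilon^2}{1+0.1964\,\varepsilon}.$$

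Neither is fitted to simulation data. Their difference indicates the uncertainty but does not bound it.

**Table I.** Calculated exponents and published measurements. The calculated $g_{\rm opt}$ uses $\kappa_{\rm I}$ and $\kappa_{\rm II}$, with the values $d_{\rm opt}=1.22$ and $1.42$ quoted in Ref. [3].

| $d$ | $\kappa$, Eq. (3) | $\kappa_{\rm I}$ | $\kappa_{\rm II}$ | $d-d_{\rm ws}$, measured | $g_{\rm opt}$, calculated | $g_{\rm opt}$, measured [3] |
|---|---|---|---|---|---|---|
| 5 | 0.108 | 0.102 | 0.098 | 0.093(3) [9] | | |
| 4 | 0.337 | 0.289 | 0.269 | 0.281(5) [9] | | |
| 3 | 0.687 | 0.525 | 0.485 | 0.513(3) [7] | 1.34–1.37 | 1.37(5) |
| 2 | 1.157 | 0.774 | 0.732 | 0.7832(5) [7] | 1.60–1.63 | 1.55(5) |

Both interpolations are within 10% of the measured codimension in every dimension. The calculated $g_{\rm opt}$ is within the error bar for $d=3$, and one to two error bars above the measurement for $d=2$.

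## V. Discussion

The calculation explains the decrease of $g_{\rm opt}$ with $d$ reported in Ref. [3]. The optimal path closes when the routes from $A$ and $B$ to infinity merge. The rate of merging per logarithmic scale is set by the percolation coupling, which vanishes as $d\to6$. Long paths thus become more probable, and $g_{\rm opt}$ tends to one.

The trend reverses at six dimensions. For $d>6$, Eq. (10) gives finite paths the tail exponent $d/2-2$, and a nonzero fraction of paths never close. A recent preprint proves that the forest is disconnected in high dimensions [15]. At $d=6$ itself, Eq. (28) predicts that every path closes, so that the forest is a single tree. The decay is too slow to be resolved at the sizes $L\le14$ of Ref. [9].

At first order $\kappa$ equals $-\eta$, where $\eta$ is the anomalous dimension of percolation. The equality fails at second order, since $-\eta=\varepsilon/21+0.0222\,\varepsilon^2$ [13]. The constants in Eq. (23) do not occur in the percolation exponents at this order.

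In summary, we have extended the graph expansion for optimal paths above the percolation threshold. It gives the tail exponent $g_{\rm opt}$ and the watershed dimension to second order in $6-d$, together with the logarithmic law at $d=6$. These results concern the unconstrained optimal path. They do not address the further conjecture of Ref. [3], that paths confined to a cluster scale like tracers.

## Appendix: The Bubble Integral

Set $k=1$, $\bar y=1-y$, $m=y\bar y$ and $n=1-m$. Angle brackets denote $\int_0^1dy$.

The series $1/n=(2/\sqrt3)\sum_j y^{j-1}\sin(j\pi/3)$ and the substitution $t=y/\bar y$ give $\langle n^{-1}\ln^jm\rangle=K_j$, with $K_0=2\pi/(3\sqrt3)$. They also give

$$\Big\langle\frac{\ln^2y}n\Big\rangle=\frac5{12}K_2,\qquad\Big\langle\frac{\ln y\ln\bar y}n\Big\rangle=\frac1{12}K_2,\qquad\Big\langle\frac{(2y-1)\ln^2y}n\Big\rangle=-\frac43\zeta_3 .$$

Higher powers of $1/n$ reduce by means of $\partial_y[(2y-1)n^{-j}]=3j\,n^{-j-1}-(4j-2)n^{-j}$:

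$$\langle n^{-2}\rangle=\tfrac23K_0+\tfrac23,\qquad\langle n^{-3}\rangle=\tfrac23K_0+1,\qquad\langle n^{-2}\ln m\rangle=\tfrac23K_1-K_0,$$

$$\langle n^{-3}\ln m\rangle=\tfrac23K_1-\tfrac76K_0-\tfrac13,\qquad\langle n^{-4}\ln m\rangle=\tfrac{20}{27}K_1-\tfrac43K_0-\tfrac{17}{27}.$$

### 1. The integral $R$

The terms containing $\Theta$ have the form $b^2f/6$, with $f$ independent of $b$. Put $\gamma=\rho y$, rescale $a$ by $\rho$, and integrate over $b$ and $\rho$. Then

$$3\delta R=\Big\langle\int_0^\infty da\,f\,(a+m)^{-\delta}\Big\rangle .$$

Using the symmetry $y\leftrightarrow\bar y$ and writing $\Lambda=\ln(1+y/a)$, we may take

$$f=-\frac12+\frac1{2(a+1)}-\frac1{(a+1)^2}+\frac y{a+y}+\frac{2\bar ya\Lambda}{(a+1)^2}.$$

We need

$$\int_0^\infty\frac{(a+m)^{-\delta}}{a+c}\,da=\frac{c^{-\delta}}\delta+\delta\,{\rm Li}_2(1-m/c)+O(\delta^2),\qquad\langle{\rm Li}_2(1-m)\rangle=\zeta_2-4-\tfrac32K_1 .$$

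The five terms of $f$ contribute, in order,

$$\tfrac1{12}+\tfrac29\delta,\qquad\tfrac1{2\delta}+(\tfrac12\zeta_2-2-\tfrac34K_1)\delta,\qquad-1-(2+K_1)\delta,\qquad\tfrac1{2\delta}+\tfrac14+(\tfrac12\zeta_2-\tfrac14)\delta,\qquad\tfrac14-Q\delta .$$

Here $Q$ is the integral of the last term of $f$ against $\ln(a+m)$. Split $a/(a+1)^2=1/(a+1)-1/(a+1)^2$. Integrate the first piece by parts in $y$ and the second by parts in $a$:

$$Q=\Big\langle\int_0^\infty\! da\Big[(1-3y)\Big(\frac1{a+y}-\frac1{a+1}\Big)\ln(a+m)+\frac{2\bar y\Lambda}{a+m}+\frac{[\bar y^2(1-2y)-2\bar y]\,\Lambda}{(a+1)(a+m)}\Big]\Big\rangle .$$

Without their polynomial prefactors in $y$, the three integrals over $a$ are

$${\rm Li}_2(1-m)-{\rm Li}_2(y)-\tfrac12\ln^2y,\qquad\zeta_2+{\rm Li}_2(y)+\tfrac12\ln^2\bar y,\qquad\frac{\zeta_2-\ln y\ln\bar y+\frac12\ln^2\bar y}{n}.$$

Integration over $y$ gives

$$Q=(\tfrac54+\tfrac34K_1)+(2\zeta_2-1)+(4\zeta_2-\tfrac{11}4-\tfrac54K_2+\zeta_3).$$

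Equation (20) follows.

### 2. The integral $S$

Let $W(\alpha,\beta,\gamma)$ be the integral of the remaining terms over $a$ at fixed $\alpha$. Integration over the common scale of the three lengths gives

$$S=(1+\delta)(2+\delta)\int W\,U^{-3-\delta}\rho^{2\delta},\qquad U=\alpha\beta+\beta\gamma+\gamma\alpha .$$

The integral is projective, so we may fix either $\rho=1$ or $N=1$. With $\Lambda_\alpha=\ln(N/\alpha)$ and $\Lambda_\gamma=\ln(N/\gamma)$,

$$6\int_0^\alpha ab\ln(1+\gamma/a)\,da=\alpha^3\Lambda_\alpha-\gamma^2(3\alpha+2\gamma)\Lambda_\gamma+2\alpha\gamma N,$$

$$12\int_0^\alpha ab^2\ln(1+\gamma/a)\,da=\alpha^4\Lambda_\alpha-\gamma^2(6\alpha^2+8\alpha\gamma+3\gamma^2)\Lambda_\gamma+\alpha\gamma(3\alpha^2+\tfrac{13}2\alpha\gamma+3\gamma^2).$$

Since $U$ is symmetric, we simplify $W$ in three steps.

1. Exchange $\alpha$ and $\gamma$ in the terms containing $\Lambda_\gamma$. These diverge only at large $\beta$, where the regularized integral is symmetric.
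2. Average the convergent term $-\alpha\beta\gamma(3\alpha^2+\frac{13}2\alpha\gamma+3\gamma^2+4\beta N)/36\Sigma^2$ over all permutations.
3. Average the term $-\alpha^2\beta/6$, and the other rational terms with $\Sigma$ in the denominator, over $\beta\leftrightarrow\gamma$.

This replaces $W$ by $W_1+W_2+W_3$. For the first two parts we fix $N=1$ and $\alpha=y$, so that $U=\beta+m$:

$$W_1=\beta^2h-\frac\beta3(y\ln y+m),\qquad h=\Big(\frac{y^2}6-\frac{y^3}9-\frac y6\Big)\ln y-\frac y{18}-\frac{y^2}{36},$$

$$W_2=-\frac{\beta\,y^2(3-2y)\ln y}{18(\beta+1)}.$$

For the third we fix $\rho=1$ and $\gamma=y$, so that $U=\alpha+m$:

$$W_3=-\frac{\alpha^3+7\alpha^2+4\alpha m}{72}+\frac{(1-3m)\alpha^2}{36(\alpha+1)}+\frac{(6m-1)\alpha^2}{72(\alpha+1)^2}-\frac{5\alpha m(\alpha+m)}{216(\alpha+1)^2}.$$

**The part $W_1$.** The integrals of $\beta^2$ and $\beta$ are $-1/\delta-\ln m-\frac32$ and $1/2m$. Also $\langle h\rangle=-\frac1{144}$ and $\langle h\ln m\rangle=\frac1{18}\zeta_2-\frac{59}{864}$. The contribution to $S$ is

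$$(2+3\delta)\Big(\frac1{144\delta}-\frac{19}{216}+\frac{\zeta_2}9\Big).\tag{A1}$$

**The part $W_2$.** Integration over $\beta$ gives the contribution

$$-\frac1{18}\Big\langle y^2(3-2y)\ln y\,\Big[\frac{1+m}{mn^2}+\frac{2\ln m}{n^3}\Big]\Big\rangle .$$

We integrate by parts with

$$\frac{2y^2(3-2y)}{n^3}=\frac2{3n}+\partial_y\frac{y(2y-1)(y+2)}{3n^2}.$$

The average becomes

$$\frac{K_2}3-\Big\langle\frac{(2y-1)(y+2)}{3n^2}\ln m\Big\rangle+\Big\langle\Big(\frac2{\bar y}-\frac1{3n}+\frac{3y-1}{n^2}\Big)\ln y\Big\rangle .$$

The two brackets equal $\frac13K_1+\frac12K_0$ and $\frac12K_0-2\zeta_2$. The contribution to $S$ is

$$\frac{\zeta_2}9+\frac{K_1-K_2}{54}.\tag{A2}$$

**The part $W_3$.** The polynomial terms are Beta integrals and contribute

$$-\frac{13}{72\delta}-\frac{11}{27}.\tag{A3}$$

The other terms converge at $\delta=0$ and contribute

$$\frac1{108}\Big\langle-9-\frac{31}n+\frac{167}{2n^2}-\frac{45}{n^3}+\Big(\frac5n-\frac{69}{n^2}+\frac{106}{n^3}-\frac{45}{n^4}\Big)\ln m\Big\rangle=-\frac{16+11K_1}{324}.\tag{A4}$$

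The sum of (A1)–(A4) is Eq. (21).
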